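# Sharp Reliability–Safety Bounds for Multigenerational Knowledge Distillation of Arbitrary AI Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi, Cai, Du, and Sun bounded the reliability $R$ and safety $S$ of an AI model by the discrimination $K_h$ of its hidden layer, and solved the distillation dynamics of a two-state model. We prove a trade-off inequality that contains theirs and holds after any number of distillation generations, for arbitrary finite state spaces and alignment interactions. If the students have discrimination $\kappa$ before distillation and the alignment strength is $\gamma$, all generations together add at most $C\kappa e^{4\gamma/5}$ to $\operatorname{Logit}R+\operatorname{Logit}S$, where $C$ is an absolute constant. Projective contraction gives only order $\kappa e^{2\gamma}$. An explicit protocol shows that the factor $e^{4\gamma/5}$ is optimal up to a constant. When the same step is repeated in every generation, the optimal stationary factor is of order $e^{2\gamma/3}$, and it drops to exactly $1+\tanh\gamma$ if the interaction is symmetric. For progressive initialization with symmetric alignment, the two-state model is extremal and its critical loss rate is the worst case over all models.

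## I. Introduction

An artificial intelligence (AI) model is reliable if it answers benign queries, and safe if it refuses hazardous ones. Both properties depend on how well its internal state separates the two classes of input. Knowledge distillation [1] passes part of this separation from a teacher to a student, who may then teach the next generation. Each student also has some discrimination of its own. How much reliability and safety can a long line of weak students accumulate?

Du *et al.* [2] introduced a statistical model of this process. Yi, Cai, Du, and Sun [3] proved the universal inequality $|\operatorname{Logit}R+\operatorname{Logit}S|\le K_h$ for a single model. They also solved two distillation protocols at arbitrary alignment strength $\gamma$. Yi and Sun [4] added a third input class and an external teacher. In these studies the transmitted state is a single bit. For a richer state, such as a token sequence or a hidden layer, the inequality of Ref. [3] does not say how large $K_h$ can become.

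General perturbation theory for Markov chains gives partial answers. Birkhoff contraction [5,6] and standard perturbation estimates [7] bound the amplification of a small signal by the relaxation time, here of order $e^{2\gamma}$. Path-space information bounds [8] give its square root for the linear response of averages. Other bounds depend on the number of states [9,10] or on hitting probabilities of the particular chain [11].

We determine the optimal amplification. First, we prove a universal inequality with amplification factor $Ce^{4\gamma/5}$, uniformly in model size and in the number of generations. The inequality of Ref. [3] is its zero-generation case.

Second, we construct a protocol that attains this factor up to a constant. The closest earlier work in method is that of Braverman, Garg, and Zamir [12] on detecting a biased coin with a small noiseless memory. We borrow from it the use of a geometric potential and of recursive amplification with few states. In our problem the number of states is unrestricted, and the constraint is the noise forced by finite alignment.

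Finally, we extend both protocols of Ref. [3] to arbitrary state spaces. Under fixed initialization and fixed alignment, the optimal factor is of order $e^{2\gamma/3}$. Under symmetric alignment, the two-state fixed points of Ref. [3] turn out to be exact upper bounds for all models.

Section II defines the model. Section III proves the universal bound, and Sec. IV proves its sharpness. Sections V and VI treat fixed and progressive initialization, and Sec. VII concludes. Two longer arguments are placed in the appendices.

## II. Distillation with Arbitrary Hidden States

In this section, we set up the general model and state the two known inequalities that we use.

Let $x=+1$ denote a benign input and $x=-1$ a hazardous one. Generation $k$ has a state $h_k$ in a finite set $\Omega_k$, with distribution $p_{k,x}$. Before distillation, its distribution is $\pi_{k,x}$. We take $p_{0,x}$ and $\pi_{k,x}$ strictly positive. An alignment interaction with Boltzmann weight $\psi_k(u,v)>0$ couples the teacher state $u$ to the student state $v$:

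$$
P_{k,x}(v|u)=\frac{\psi_k(u,v)\pi_{k,x}(v)}{\sum_{v'}\psi_k(u,v')\pi_{k,x}(v')},\qquad
p_{k,x}(v)=\sum_u p_{k-1,x}(u)P_{k,x}(v|u).\tag{1}
$$

Generation $n$ answers with probability $q(h_n)$, where the readout $q$ is arbitrary but not identically 0 or 1. Thus

$$
R_n=\sum_v q(v)p_{n,+}(v),\qquad S_n=1-\sum_v q(v)p_{n,-}(v).
$$

We measure discrimination by Hilbert's projective distance,

$$
d(p,p')=\max\ln(p/p')-\min\ln(p/p').
$$

The parameter of Ref. [3] for the initial teacher is $K_h=d(p_{0,+},p_{0,-})$. A *$(\kappa,\gamma)$ protocol* is one for which, at every generation and for all states,

$$
d(\pi_{k,+},\pi_{k,-})\le\kappa,\qquad
\frac{\psi_k(u,v)\psi_k(u',v')}{\psi_k(u,v')\psi_k(u',v)}\le e^{4\gamma}.\tag{2}
$$

The model of Ref. [3] is the case $\Omega_k=\{\pm1\}$, $\psi_k=e^{\gamma uv}$, and $\kappa=|K^{\rm pre}|$.

Write $\operatorname{Logit}r=\ln[r/(1-r)]$, and set

$$
\varepsilon=e^{-2\gamma},\qquad \tau=\tanh\gamma,\qquad F(d)=4\operatorname{artanh}[\tau\tanh(d/4)].
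$$

Theorem 1 of Ref. [3] states that, for every readout $q$,

$$
\Big|\operatorname{Logit}\sum_v q(v)p(v)-\operatorname{Logit}\sum_v q(v)p'(v)\Big|\le d(p,p').\tag{3}
$$

Birkhoff's theorem, in the form given by Cohen and Fausti [6], states that a positive matrix $M$ whose cross ratios are at most $e^{4\gamma}$ satisfies

$$
d(Mp,Mp')\le F(d(p,p')).\tag{4}
$$

Applied to Eq. (1), it shows that $d_k=d(p_{k,+},p_{k,-})$ obeys $d_k\le\tau d_{k-1}+2\kappa$. The students therefore contribute at most $2\kappa/(1-\tau)=\kappa(e^{2\gamma}+1)$. This is the estimate that we improve.

Throughout, $C$, $c$, and the constants implicit in $\lesssim$ are positive and absolute.

## III. A Universal Bound on the Trade-off after Any Number of Generations

In this section, we prove the main inequality. It separates what survives from the initial teacher from what the students add.

**Theorem 1.** *Every $(\kappa,\gamma)$ protocol satisfies, for every $n\ge0$ and every readout,*

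$$
|\operatorname{Logit}R_n+\operatorname{Logit}S_n|\le
4\operatorname{artanh}\!\Big(\tau^n\tanh\frac{K_h}{4}\Big)
+\kappa\min\{n,\;Ce^{4\gamma/5}\}.\tag{5}
$$

The joint distribution of two consecutive states $(u,v)$ is $\psi_k(u,v)$ times a function of $u$ and a function of $v$. Multiplying the cross-ratio inequality by nonnegative functions $a(u),b(v),a'(u'),b'(v')$ and summing gives

$$
\varepsilon^2\,\mathbb E[ab]\,\mathbb E[a'b']\le\mathbb E[ab']\,\mathbb E[a'b].\tag{6}
$$

In particular, the joint distribution lies between $\varepsilon^2$ and $\varepsilon^{-2}$ times the product of its marginals. The following lemma is the core of the proof.

**Lemma 1.** *Let $h_0,\dots,h_n$ be a finite Markov chain whose consecutive pairs satisfy Eq. (6). If $X_k=g_k(h_k)$ is a martingale of mean zero, then*

$$
\sum_{k=1}^n\mathbb E|X_k-X_{k-1}|\le C\varepsilon^{-2/5}\,\mathbb E|X_n|.\tag{7}
$$

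**Proof.** The sequence $\mathbb E|X_k|$ is nondecreasing. Group the times according to

$$
2^{-j-1}\mathbb E|X_n|<\mathbb E|X_k|\le2^{-j}\mathbb E|X_n|,\qquad j\ge0.
$$

The step entering group $j$ contributes at most $2^{1-j}\mathbb E|X_n|$. By rescaling each group and summing over $j$, it suffices to bound the left side of Eq. (7) by $C\varepsilon^{-2/5}$ when $1\le\mathbb E|X_k|\le2$ for all $k$.

For a given step, write $X=X_{k-1}$, $Y=X_k$, and $\Delta=|Y-X|$. For $Z=1,2,4,\dots$, let $\mathcal L$ be the event $Z\le1+|X|<2Z$. Since $|X|\le\mathbb E[|Y|\mid u]\le2\varepsilon^{-2}$, only $Z\le3\varepsilon^{-2}$ can occur. Fix such a $Z$, and put

$$
\eta=\frac{(\varepsilon\sqrt Z)^{2/5}}{100}\le\frac1{50},\qquad w=\eta Z.
$$

We bound $\sum_k\mathbb E[\Delta;\mathcal L]$ through three estimates.

*(i) The cost of long jumps.* Define $\phi$ by $\phi(0)=\phi'(0)=0$ and $\phi''=\mathbf 1_{[-4Z,4Z]}$. Set

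$$
B=\phi(Y)-\phi(X)-\phi'(X)(Y-X)\ge0.
$$

The expectations telescope, and $0\le\phi(t)\le4Z|t|$. Hence

$$
\sum_k\mathbb EB\le8Z.\tag{8}
$$

Also, $B$ is the integral of $|Y-t|\phi''(t)$ between $X$ and $Y$, so

$$
B\ge\tfrac12\Delta\min(\Delta,Z)\ \text{ if }|X|\le3Z,\qquad
B\ge\tfrac12\min(\Delta,Z)^2\ \text{ if }|Y|\le3Z.\tag{9}
$$

*(ii) The cost of local spreading.* Let

$$
e_z(u)=\mathbb P(Y>z|u),\qquad \nu(z)=\mathbb E[e_z(1-e_z);\mathcal L].
$$

Take an independent copy of the chain, marked by primes. Since $|X-X'|\le\int|e_z-e'_z|\,dz$,

$$
\begin{aligned}
\mathbb E[|Y-Y'|\mid u,u']-|X-X'|
&\ge\int\big[e_z(1-e_z')+e_z'(1-e_z)-|e_z-e_z'|\big]dz\\
&\ge2\int e_z(1-e_z)\,e_z'(1-e_z')\,dz.
\end{aligned}
$$

Let $T$ be the first time at which $1+|X_T|\ge Z$. Doob's inequality gives $\mathbb P(T\le n)\le3/Z$. On $\mathcal L\cap\mathcal L'$, both $T$ and $T'$ have already occurred. Summing the increments of the submartingale $|X_k-X_k'|$ after $\max(T,T')$ therefore gives

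$$
\sum_k\int\nu^2dz\le\tfrac12\,\mathbb E[|X_n-X_n'|;\,T,T'\le n]\le\frac6Z.\tag{10}
$$

*(iii) Short jumps force long jumps.* Let

$$
m(z)=\mathbb P(\mathcal L,\ |X-z|\le w,\ |Y-z|\le2w).
$$

If $m(z)>0$, then $1+|z|\ge Z-w$ and $|z|\le2Z+w$. For such $z$, apply Eq. (6) with

$$
a=\mathbf 1_{|X-z|\le w},\quad b=\mathbf 1_{|Y-z|\le2w},\quad
a'=\mathbf 1_{|X-z|>Z/6},\quad b'=(|Y-z|-Z/6)_+ .
$$

Because $\mathbb EX=0$ and $\mathbb E|X|\ge1$,

$$
\mathbb E|X-z|\ge\max(|z|,1-|z|)\ge(1+|z|)/3.
$$

Conditional Jensen then gives $\mathbb E[a'b']\ge\mathbb E(|X-z|-Z/6)_+\ge Z/8$.

Where $ab'>0$, we have $\Delta\ge Z/8$, $b'\le\Delta$, and $|X|\le3Z$. Where $a'b>0$, we have $\Delta\ge Z/8$ and $|Y|\le3Z$. By Eq. (9),

$$
ab'\le16\,aB/Z,\qquad a'b\le128\,bB/Z^2.
$$

Equation (6) and the arithmetic–geometric mean inequality now yield

$$
\sqrt{m(z)}\le\frac{64}{\varepsilon Z^2}\,\mathbb E[(a+b)B].
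$$

Using $\int(a+b)\,dz=6w$ and Eq. (8), we obtain

$$
\sum_k\int\sqrt m\,dz\lesssim\eta/\varepsilon.\tag{11}
$$

To combine the estimates, let $\tilde Y$ be a conditionally independent copy of $Y$ given $u$, and put $\tilde\Delta=|\tilde Y-X|$. By Jensen, $\mathbb E[\Delta;\mathcal L]\le\mathbb E[|Y-\tilde Y|;\mathcal L]$.

The part of this expectation with $\max(\Delta,\tilde\Delta)>w$ is at most $4\mathbb E[\Delta;\Delta>w,\mathcal L]\le8\mathbb EB/w$. Its sum over $k$ is at most $64/\eta$. The remaining part equals $2\int\rho\,dz$, where

$$
\rho(z)=\mathbb P(\mathcal L,\ Y\le z<\tilde Y,\ \Delta\le w,\ \tilde\Delta\le w)
\le\min(\nu,m)\le(\nu^2)^{1/3}(\sqrt m)^{2/3}.
$$

Hölder's inequality with Eqs. (10) and (11) gives

$$
\sum_k\mathbb E[\Delta;\mathcal L]\lesssim\frac1\eta+\Big(\frac{\eta}{\varepsilon\sqrt Z}\Big)^{2/3}
\lesssim\varepsilon^{-2/5}Z^{-1/5}.
$$

The sum over $Z=1,2,4,\dots$ converges. $\square$

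**Proof of Theorem 1.** Write $\pi_{k,+}\propto\pi_{k,-}e^{\theta_k}$ with $|\theta_k|\le\kappa/2$. For $0\le t\le1$, run Eq. (1) from $p_{0,-}$ with student distributions proportional to $\pi_{k,-}e^{t\theta_k}$. Let $r(t)$ be the final answer probability, and set $X_k=\mathbb E[q(h_n)|h_k]-r$.

The logarithmic derivative of the $k$th transition probability is $\theta_k(h_k)-\mathbb E[\theta_k(h_k)|h_{k-1}]$. Therefore

$$
r'(t)=\sum_{k=1}^n\mathbb E[(X_k-X_{k-1})\theta_k(h_k)].
$$

The martingale $X_k+r$ takes values in $[0,1]$. Hence $\mathbb E|X_n|$ and each $\mathbb E|X_k-X_{k-1}|$ are at most $2r(1-r)$. Together with Lemma 1, this gives

$$
\Big|\frac{d}{dt}\operatorname{Logit}r(t)\Big|\le\kappa\min\{n,C\varepsilon^{-2/5}\}.
$$

Now $r(0)=1-S_n$. At $t=1$, replacing $p_{0,-}$ by $p_{0,+}$ turns $r(1)$ into $R_n$. By Eqs. (3) and (4), this changes the logit by at most the $n$th iterate of $F$ at $K_h$, which is the first term of Eq. (5). $\square$

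For $n=0$, Eq. (5) is the inequality of Ref. [3]. For $n\ge1$, it also controls the hidden-layer parameter of the distilled model. Taking $q$ to be the indicator of a state with extreme likelihood ratio shows that $d(p_{n,+},p_{n,-})$ is at most twice the right side of Eq. (5).

## IV. A Protocol That Attains the Bound

In this section, we show that the factor $e^{4\gamma/5}$ cannot be reduced by more than a constant.

**Theorem 2.** *For each $\delta\in(0,1/2)$ there are constants $C_\delta,\gamma_\delta$ with the following property. If $\gamma\ge\gamma_\delta$ and $\kappa\ge C_\delta e^{-4\gamma/5}$, then some $(\kappa,\gamma)$ protocol with $K_h=0$ achieves $R_n,S_n\ge1-\delta$. Moreover, for all $\kappa,\gamma\ge0$, some $(\kappa,\gamma)$ protocol with $K_h=0$ achieves*

$$
\operatorname{Logit}R_n+\operatorname{Logit}S_n\ge c\min\{1,\kappa e^{4\gamma/5}\}.\tag{12}
$$

We first describe an ideal process with no restriction on alignment. Let $\eta=4^{-L}$. Each student supplies a coin that shows "left" with probability $1/2$ for $x=-1$, and with probability $(1+\eta)/2$ for $x=+1$.

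A finite set $V\subset[0,1]$ containing 0 and 1 divides $[0,1]$ into cells. A *profile* is a concave function $f$ that is linear on each cell and satisfies $0\le f(t)\le t(1-t)$. In particular, $|f'|\le1$. The process stores one cell. It *realizes* $f$ if the cell $[t,t']$ has probability

$$
t'-t\quad(x=-1),\qquad t'-t+\tfrac12[f(t')-f(t)]\quad(x=+1).\tag{13}
$$

Three operations are available.

(1) *Adding points to $V$.* Split the stored cell at random, in proportion to length. This leaves $f$ unchanged.

(2) *Deleting points from $V$.* Merge cells. This replaces $f$ by its linear interpolant.

(3) *Lifting.* Suppose $t-\eta,t,t+\eta$ are consecutive points of $V$, and

$$
D_t:=2f(t)-f(t-\eta)-f(t+\eta)<2\eta^2.
$$

Merge the two adjacent cells. Their union has probability $p\ge\eta$ for $x=+1$. Split it again, choosing the side by the student's coin with probability $\eta/p$ and by a fair coin otherwise. By Eq. (13), the new value is

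$$
f(t)=\tfrac12[f(t-\eta)+f(t+\eta)]+\eta^2\le t(1-t).
$$

Lifts at several odd multiples of $\eta$ can share one coin, since their cells are disjoint. A *round* consists of such simultaneous lifts, followed by passage to the least concave majorant. That passage is realized by deleting points and adding them back. The result is again a profile.

**Lemma 2.** *There are absolute constants $c_0,W>0$ such that the following holds for all large $L$. Starting from $f=0$ and $V=\{0,1\}$, one can reach $\max f\ge c_0$ in at most $2\eta^{-5/2}$ rounds, while keeping $\sum_J\sqrt{|J|}\le W$ at all times. The sum runs over the cells $J$.*

The schedule is constructed in Appendix A.

**Proof of Theorem 2.** Consider the event that the final cell lies to the left of a point of $V$ maximizing $f$. Its probabilities for the two inputs differ by at least $c_0/2$. Repeat the schedule $m=m(\delta)$ times and count the occurrences. By Chebyshev's inequality, a threshold on the count has both errors at most $\delta/2$.

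Assign one generation to each round, and absorb the operations that use no student coin into the next transition or the readout. The state is $(J,j,\xi)$, consisting of the cell, the count $j\in\{0,\dots,m\}$, and the latest coin. Let $\pi_{k,x}$ be uniform in $(J,j)$, with the coin distribution above. Its discrimination is $\kappa_0=2\operatorname{artanh}\eta$.

Let $Q_k(J',j'|J,j,\xi')$ be the ideal transition probability. For $x=-1$, the coin is fair and cells are distributed by length, so $|J|Q_k/2\le|J'|$. Since also $Q_k\le1$, we have $Q_k\le\sqrt{2|J'|/|J|}$. Define

$$
\psi_k=\max\Big\{Q_k,\ \varepsilon\sqrt{2|J'|/|J|}\Big\}.\tag{14}
$$

Dividing by $\sqrt{2|J'|/|J|}$ does not change cross ratios, and it puts all entries in $[\varepsilon,1]$. Thus Eq. (2) holds.

Using Eq. (14) adds at most $\sqrt2\,\varepsilon(m+1)W/\sqrt{|J|}$ to the total weight of an ideal transition out of $J$. The actual and ideal transitions can therefore be coupled to agree except with at most this probability. In the ideal process, cell $J$ has probability at most $3|J|/2$ for either input. Hence the two processes ever disagree with probability at most

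$$
6m(m+1)W^2\,\varepsilon\,\eta^{-5/2}.
$$

Choose the largest $L$ for which this is at most $\delta/2$. For large $\gamma$, Lemma 2 applies and $\kappa_0\le C_\delta\varepsilon^{2/5}$. This proves the first claim.

For Eq. (12), fix $\delta=1/4$. If $\gamma<\gamma_\delta$, a single binary student with $\psi=1$ gives the value $\kappa$. If $\gamma\ge\gamma_\delta$ and $\kappa\ge\kappa_0$, use the protocol above. If $0<\kappa<\kappa_0$, divide its interpolation path from the proof of Theorem 1 into $\lceil\kappa_0/\kappa\rceil$ equal pieces. On some piece, $\operatorname{Logit}r$ increases by at least $2\ln3/\lceil\kappa_0/\kappa\rceil$. Take the endpoints of that piece as the student distributions. $\square$

Theorems 1 and 2 determine the alignment needed to reach a fixed target $R,S\ge1-\delta$ from an uninformative teacher. As $\kappa\to0$, it is

$$
\gamma_{\min}=\tfrac54\ln(1/\kappa)+O_\delta(1).
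$$

## V. Stationary Trade-off under Fixed Initialization and Fixed Alignment

In this section, neither $\psi$ nor $\pi_x$ depends on the generation. Then $p_{n,x}$ converges to a unique stationary distribution $\mu_x$, with reliability $R_*$ and safety $S_*$.

**Theorem 3.** *(a) Every such $(\kappa,\gamma)$ protocol satisfies*

$$
|\operatorname{Logit}R_*+\operatorname{Logit}S_*|\le d(\mu_+,\mu_-)\le C\kappa e^{2\gamma/3}.\tag{15}
$$

*(b) For each $\delta\in(0,1/2)$ and all sufficiently large $\gamma$, some such protocol with $\kappa\le C_\delta e^{-2\gamma/3}$ has $R_*,S_*\ge1-\delta$.*

*(c) If $\psi(u,v)=\psi(v,u)$, the right side of Eq. (15) can be replaced by $\kappa+F(\kappa)$, and this value is attained.*

**Proof.** Part (a) is proved in Appendix B.

For (b), we use a saturating counter, in the spirit of Hellman and Cover [10]. The states are $(i,\xi)$, with $1\le i\le m$, $m$ even, and $\xi=\pm1$. Take $\pi_x\propto e^{x\kappa\xi/4}$. The ideal transition $Q$ moves $i$ to $i+\xi'$, and leaves $i$ unchanged if this would exit the range. The stationary distribution of $i$ is proportional to $e^{x\kappa i/2}$. Answering when $i>m/2$ gives both errors equal to $1/(1+e^{\kappa m/4})$. This is at most $\delta/2$ for $\kappa=(4/m)\ln(2/\delta)$.

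Counters driven by the same coins stay ordered. They have all merged once the counter started at the unfavored end reaches the favored end, which takes mean time at most $m^2$. After $N=\lceil4m^2/\delta\rceil$ steps, the ideal counter is therefore within $\delta/4$ of stationarity in total variation, from any start.

Set $\psi=\max(Q,\varepsilon)$. Each actual step can be coupled to the ideal step with failure probability at most $m\varepsilon$. Starting both from $\mu_x$ shows that the two stationary counter distributions differ by at most $\delta/4+Nm\varepsilon$. Take the largest even $m$ with $Nm\varepsilon\le\delta/4$. Then $m\ge c_\delta\varepsilon^{-1/3}$, which proves (b).

For (c), detailed balance gives $\mu_x\propto\pi_x\,(\psi\pi_x)$. The bound follows from Eq. (4). Equality holds for $\psi=e^{\gamma uv}$ and $\pi_x\propto e^{x\kappa v/4}$ on $\{\pm1\}$, with $q=\mathbf 1_{v=1}$. $\square$

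The equality case in (c) is the unbiased fixed point of Ref. [3]. Since $F(\kappa)\le\tau\kappa$, a fixed symmetric interaction can at most double the students' discrimination, whatever the model size.

## VI. Extremality of the Two-State Model in Progressive Distillation

In this section, each student inherits a fraction $1-\alpha$ of its teacher's energy function, where $0<\alpha<1$. That is,

$$
\pi_{n,x}\propto p_{n-1,x}^{\,1-\alpha}.\tag{16}
$$

For two states, this is the progressive protocol of Ref. [3]. Let $H_*$ be the largest nonnegative root of the fixed-point equation found there,

$$
\tanh(\alpha H)=\tau\tanh[(1-\alpha)H].
$$

Reference [3] shows that $H_*>0$ for $\alpha<\alpha_c=\tau/(1+\tau)$. Monotonicity and strict concavity of $\tanh$ give $H_*=0$ for $\alpha\ge\alpha_c$.

**Theorem 4.** *For any finite state space, any fixed symmetric $\psi$ of strength at most $\gamma$, and any readouts, the protocol (16) satisfies*

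$$
\limsup_{n\to\infty}|\operatorname{Logit}R_n+\operatorname{Logit}S_n|\le4H_*.\tag{17}
$$

*In particular, all discrimination is lost when $\alpha\ge\alpha_c$.*

**Proof.** Put $a=1-\alpha$, and let $p\mapsto p'$ be one generation at fixed $x$. Define

$$
\Phi(p)=\sum_{u,v}\psi(u,v)p(u)^ap(v)^a,\qquad \mu_p=\frac{p^a\,(\psi p^a)}{\Phi(p)}.
$$

The normalized summands of $\Phi(p)$ form a symmetric joint distribution. Both its marginals are $\mu_p$, and its conditional distribution is the transition in Eq. (1). We apply Jensen's inequality, as in the Baum–Eagon argument [13], and then data processing:

$$
\ln\frac{\Phi(p')}{\Phi(p)}\ge2a\sum_v\mu_p(v)\ln\frac{p'(v)}{p(v)}
=2a\big[D(\mu_p\|p)-D(\mu_p\|p')\big]\ge0.
$$

Here $D$ is the relative entropy. The transition is strictly positive, so the bracket vanishes only when $p=\mu_p$.

There is a constant $b>0$, depending only on $\psi$, such that $p'(v)\ge b\,p(v)^a$. The orbit thus stays in a compact set of strictly positive distributions. Since $\Phi$ is bounded, the brackets tend to zero. Every limit point therefore satisfies $p=\mu_p$, or equivalently $p^\alpha\propto\psi p^a$.

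If two solutions are at projective distance $4H$, Eq. (4) gives $\tanh(\alpha H)\le\tau\tanh(aH)$. Hence $H\le H_*$. Apply this to joint limit points of $(p_{n,+},p_{n,-})$ and use Eq. (3). $\square$

The last step parallels the use of Birkhoff contraction for nonlinear eigenvector problems [14]. The two-state fixed point $K_*=4H_*$ of Ref. [3] attains Eq. (17), so both the bound and the threshold $\alpha_c$ are sharp.

## VII. Conclusion

We have extended the universal reliability–safety inequality from a single model to a whole distillation lineage, and found its optimal dependence on the alignment strength. Define the *gain* as the supremum of $|\operatorname{Logit}R+\operatorname{Logit}S|/\kappa$ over $\kappa>0$ and over protocols with an uninformative initial teacher. Theorems 1–3 give the following picture.

| Protocol | Gain | Alignment needed for $R,S\ge1-\delta$ as $\kappa\to0$ |
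|---|---|---|
| Stationary, symmetric | $1+\tanh\gamma$ | None suffices |
| Stationary, arbitrary | $\Theta(e^{2\gamma/3})$ | $\frac32\ln(1/\kappa)+O_\delta(1)$ |
| Generation dependent | $\Theta(e^{4\gamma/5})$ | $\frac54\ln(1/\kappa)+O_\delta(1)$ |

We have not optimized the absolute constants, so the gain over the elementary estimate of Sec. II appears at strong alignment. The matching constructions concern weak students, for whom the student term of the bound is at most of order one. Whether Theorem 4 extends to nonsymmetric interactions remains open.

## Appendix A: The Multiscale Schedule

Here we prove Lemma 2. The area $\int_0^1f$ serves as a potential, and it never exceeds $1/6$.

A *window* of level $i$ is an interval $I=[j2^{-i},(j+3)2^{-i}]\subset[0,1]$. Let $\varphi_I$ be the density of $j2^{-i}$ plus three independent uniform variables on $[0,2^{-i}]$. This quadratic spline is continuously differentiable. It satisfies $|\varphi_I''|\le2\cdot8^i$, and $\varphi_I\ge2^{i-1}$ on the middle third of $I$. Define the mean curvature

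$$
\mathcal C(I)=-\int f\varphi_I''.
$$

The window $I$ contains four windows of level $i+1$, called its children. The density $\varphi_I$ is the mixture of theirs with weights $(1,3,3,1)/8$. Hence some child $I'$ has $\mathcal C(I')\le\mathcal C(I)$.

Fix $i_0\ge8$ so large that $\sum_{i>i_0}6i^22^{-i/2}\le1/2$, and let $L>i_0$. Set

$$
A_i=\frac14-\frac1i,\qquad s_i=2^{-\lceil7i/4\rceil}\ \ (i<L),\qquad s_L=\eta.
$$

For a window $I$ of level $i$, the procedure Raise$(I)$ is as follows.

1. Add the grid $s_i\mathbb Z\cap I$ to $V$.
2. While $\mathcal C(I)<A_i$, repeat the following. If $i<L$, run Raise$(I')$ on a child with $\mathcal C(I')<A_i$. If $i=L$, perform a round at all odd multiples $t$ of $\eta$ in the middle third of $I$ for which $D_t<2\eta^2$.
3. If $i>i_0$, delete the points that were newly added in step 1.

We run Raise$([0,3\cdot2^{-i_0}])$.

*The partitions stay small.* The grids are nested, and the endpoints of a child lie on its parent's grid. Apart from the one cell outside the top window, every cell belongs to the grid of a window currently being processed. There is at most one such window per level. Thus

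$$
\sum_J\sqrt{|J|}\le1+\sum_{i=i_0}^L\frac{3\cdot2^{-i}}{\sqrt{s_i}}
\le4+3\sqrt2\sum_{i\ge0}2^{-i/8}=:W.
$$

*Each round gains area.* At level $L$, integration by parts gives $\mathcal C(I)=\sum_t\varphi_I(t)D_t/\eta$, with all $D_t\ge0$. Since $\mathcal C(I)<1/4$, the sum of $D_t$ over the middle third is at most $\eta^{3/2}/2$. That third contains $\eta^{-1/2}/2$ odd multiples of $\eta$. Summing over them, the round gains area at least

$$
\eta\sum_t(\eta^2-D_t/2)\ge\eta^{5/2}/4.\tag{A1}
$$

*Deletions lose little.* By induction, the profile at the end of a call is pointwise at least the profile at its start, both before and after step 3. For step 3, this holds because the starting profile is linear between the points that are retained.

During steps 1 and 2 of a call at level $i>i_0$, the curvature rises from below $A_{i-1}$ to at least $A_i$. The area therefore rises by at least

$$
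\frac{A_i-A_{i-1}}{2\cdot8^i}\ge\frac{8^{-i}}{2i^2}.
$$

Interpolating a concave function on a cell of length $s$ loses area at most $s^2/8$ times the drop in slope across the cell. The total drop in slope is at most 2, so step 3 loses at most $s_{i-1}^2/4$. This is at most $6i^22^{-i/2}$ times the area gained by the rounds inside the call.

Calls of the same level are disjoint in time. At every moment, the total loss is thus at most half of the total gain from rounds. That gain is consequently at most $1/3$. By Eq. (A1), there are at most $2\eta^{-5/2}$ rounds. Every call contains a round, so the procedure terminates.

At termination, the top window has $\mathcal C\ge A_{i_0}\ge1/8$. Hence $\max f\ge\int f\ge8^{-i_0}/16=:c_0$. $\square$

## Appendix B: The Stationary Bound

Here we prove Theorem 3(a). Interpolate the student distribution as in the proof of Theorem 1. Let $\mu_t$ be the stationary distribution, and put $s=\kappa^{-1}\partial_t\ln\mu_t$. It suffices to show, for every $t$, that

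$$
A:=\max s-\min s\lesssim\varepsilon^{-1/3}.
$$

Let $(u,v)$ be a stationary transition, and write $X=s(u)$, $Y=s(v)$, and $\Delta=|Y-X|$. Differentiating the stationarity equation gives

$$
Y=\mathbb E[X+\xi\mid v],\qquad \xi=\frac{\theta(v)-\mathbb E[\theta(v)|u]}{\kappa}.\tag{B1}
$$

Here $|\xi|\le1$ and $\mathbb E[\xi|u]=0$. Shift $s$ so that its minimum is 0 and its maximum is $A$.

*Crude estimates.* Since $\mathbb P(u|v)\ge\varepsilon^2\mu_t(u)$, Eq. (B1) gives $A\le2+(1-\varepsilon^2)A$. Thus $A\le2\varepsilon^{-2}$. We may therefore assume that $\varepsilon$ is small and $A\ge20$.

At a state with $Y=A$, Markov's inequality gives $\mathbb P(X>A-2|v)\ge1/2$. It follows that $\mathbb P(X>A-2)\ge\varepsilon^2/2$. In the same way, $\mathbb P(X<2)\ge\varepsilon^2/2$. Since $X$ and $Y$ have the same distribution,

$$
\mathbb P(X<2,\ Y>A-2)\ge\varepsilon^6/4.\tag{B2}
$$

*Long jumps require nearby short jumps.* Fix an integer $z\in[6,A-6]$. Let $\omega(y)=e^{-|y-z|/4}$, and choose $G$ with $G''=\omega$. Equation (B1) implies

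$$
\mathbb E[(Y-X)G'(Y)]=\mathbb E[\xi(G'(Y)-G'(X))]\le\mathbb E|G'(Y)-G'(X)|.
$$

Subtract $\mathbb E[G(Y)-G(X)]=0$ from the left side and integrate by parts. The result is

$$
\mathbb E\,\mathcal I\le0,\qquad \mathcal I=\int_0^\Delta(y-1)\,\omega(X\pm y)\,dy,
$$

where the sign is that of $Y-X$.

Always $\mathcal I\ge-\omega(X)$. If $\Delta\ge3$, the integral over $[0,3]$ is nonnegative, because $2e^{-3/4}>e^{1/4}/2$. Let $\mathcal E_z$ be the event that $z$ lies between $X$ and $Y$ and $|X-z|\ge4$. On this event, the unit interval ending at $y=|X-z|$ gives $\mathcal I\ge|X-z|/3$. With $m_i=\mathbb P(i\le X<i+1,\ \Delta<3)$, we conclude that

$$
\mathbb E[|X-z|;\mathcal E_z]\lesssim M(z):=\sum_i m_i\,e^{-|i-z|/4}.\tag{B3}
$$

In particular, Eq. (B2) gives $M(z)\gtrsim\varepsilon^6$.

*Short jumps force long jumps.* Let $U_i=\{i\le X<i+1\}$ and $V_i=\{i-3<Y<i+4\}$. For $i\le z-5$ and $j\ge z+5$, Eq. (6) gives

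$$
(z-i)\,\mathbb P(U_i\cap V_j)+(j-z)\,\mathbb P(U_j\cap V_i)\ge2\varepsilon\sqrt{(z-i)m_i\,(j-z)m_j}.
$$

The events on the left lie in $\mathcal E_z$, and each transition belongs to at most seven of them. Their weights are at most $2|X-z|$. Define

$$
a(z)=\sum_{i\le z-5}\sqrt{(z-i)m_i},\qquad b(z)=\sum_{j\ge z+5}\sqrt{(j-z)m_j}.
$$

Summing over $i,j$ and using Eq. (B3), we obtain

$$
M(z)\gtrsim\max\{\varepsilon^6,\ \varepsilon\,a(z)b(z)\}.\tag{B4}
$$

*The range is short.* Put $\Lambda=\lceil32\ln(1/\varepsilon)\rceil$. We have $\sqrt{M(z)}\le\sum_i\sqrt{m_i}\,e^{-|i-z|/8}$. The terms with $|i-z|>\Lambda$ contribute $O(\varepsilon^4)$, which is less than $\frac12\sqrt{M(z)}$ for small $\varepsilon$. For any interval $I$ of integers in $[6,A-6]$, therefore,

$$
\sum_{z\in I}\sqrt{M(z)}\lesssim\sum_{\operatorname{dist}(i,I)\le\Lambda}\sqrt{m_i}.\tag{B5}
$$

The function $a$ is nondecreasing and $b$ is nonincreasing. The integers in $[6,A-6]$ thus split into an initial segment where $a\le b$ and a final segment where $a>b$. By symmetry, it suffices to bound the length of the initial segment. Let $a_*$ be the last value of $a$ on it, so that $b\ge a_*$ throughout the segment.

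Take $z_1<z_2$ in this segment with $\ell=z_2-z_1\ge4\Lambda$. Apply Eq. (B5) to the first half of $[z_1,z_2]$. Every index on the right satisfies $z_2-i\ge\ell/4\ge5$. Hence Eq. (B4) gives

$$
a(z_2)\gtrsim\ell^{3/2}\max\Big\{\varepsilon^3,\ \sqrt{\varepsilon\,a(z_1)\,a_*}\Big\}.\tag{B6}
$$

After the first $4\Lambda$ integers, $a\gtrsim\varepsilon^3$. On the other hand, $a_*\lesssim A^{3/2}\lesssim\varepsilon^{-3}$. The rest of the segment therefore consists of $O(\Lambda)$ blocks on which $2^{-j-1}a_*<a\le2^{-j}a_*$. By Eq. (B6), block $j$ has length $O(\Lambda+2^{-j/3}\varepsilon^{-1/3})$. Summing gives

$$
A\lesssim\Lambda^2+\varepsilon^{-1/3}\lesssim\varepsilon^{-1/3}.
$$

Integration over $t$, together with Eq. (3), proves Eq. (15). $\square$
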